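\documentclass[12pt,oneside,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\numberwithin{equation}{section}
\newcommand{\da}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dc}{i\partial\bar\partial}
\newcommand{\ma}{(i\partial\bar\partial u)^2}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof:} }

\title[Monge-Amp\`ere operator]{A short construction of the Monge-Amp\`ere operator on almost complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32Q60, 32U05, 32U40}
\keywords{Monge-Amp\`ere operator, almost complex manifold, plurisubharmonic function, regularization}

\begin{document}

\begin{abstract}
We give an elementary proof of Pli\'s's theorem that $\ma$ is a well defined measure for every continuous $J$-plurisubharmonic function $u$ in real dimension four. An explicit smoothing formula replaces the solution of the Monge-Amp\`ere equation.
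\end{abstract}

\maketitle

\section{introduction}

On a complex manifold, Bedford and Taylor \cite{b-t1} defined the Monge-Amp\`ere measure of a nonsmooth plurisubharmonic function. Two facts behind their construction fail for a non-integrable structure $J$: the current $\dc u$ need not be closed, and convolution in a chart need not preserve plurisubharmonicity. Pli\'s \cite{pl2} showed that in real dimension four the operator can nevertheless be defined. We give a new proof of his theorem, in the following form.

\begin{thr}\label{main}
Let $M$ be an almost complex manifold of real dimension four. There is exactly one way to assign to every continuous plurisubharmonic function $u$ on an open set $\Omega\subset M$ a positive regular Borel measure $\ma$ on $\Omega$ so that:\\
i) the assignment commutes with restriction to open subsets;\\
ii) for smooth $u$ the measure is the square of the form $\dc u$;\\
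iii) if $u_j\to u$ locally uniformly, then $(\dc u_j)^2\to\ma$ weakly.\\
Moreover $u\in W^{1,2}_{loc}(\Omega)$, and $\ma$ is the current defined in \cite{pl2}.
\end{thr}

The hard part is to approximate $u$ by smooth plurisubharmonic functions. In \cite{pl2} this is a Richberg type theorem. It is deduced from the smooth solvability of the Dirichlet problem for the Monge-Amp\`ere equation (\cite{pl1}; see also \cite{c-t-w} and \cite[Section 2.2]{pl4}), and so it rests on a priori estimates for a fully nonlinear equation. The later approximation theorems in \cite{pl3} and \cite{h-l-p1} use this Richberg theorem as a step, and its treatment in \cite[Example 1.7]{h-l-p2} relies on the same Dirichlet problem.

We use instead the functions
\begin{equation}\label{formula}
u_{k,\ep}(x)=\frac1k\log\int_B e^{ku(y)}P_\ep(x-y)\,dy+\frac Ak|x|^2,
\end{equation}
where $B\subset\R^{2n}$ is a small coordinate ball, $A$ is a constant, and
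$$P_\ep(x)=\frac{n!}{\pi^n}\,\frac{\ep^2}{(\ep^2+|x|^2)^{n+1}}.$$
In section \ref{approximation} we show, by a change of variables and Jensen's inequality, that they are plurisubharmonic on a smaller ball. The only fact needed about $J$ is the classical existence of small holomorphic discs. The rest of the proof consists of two integrations by parts, in sections \ref{sobolev} and \ref{operator}. We use no Dirichlet problem, comparison principle, gluing or slicing.

Several ingredients have a history. That $\log(e^u*\rho_\ep)$ is plurisubharmonic in $\mathbb{C}^n$ is a standard fact (compare \cite[Theorem I.5.6]{d3}; for a recent use see \cite{z}). Applying a construction to $ku$ and dividing by $k$ is familiar from Demailly's approximation theorem \cite{d1}. Pali \cite[Section 5]{p} proposed to regularize on almost complex manifolds by averaging, in the manner of \cite{d2}, and discs are moved with Lipschitz control in \cite{pl3}. Writing the Monge-Amp\`ere measure in terms of first derivatives is an idea of Bedford and Taylor \cite{b-t2}, developed by B\l ocki \cite{b} and carried over to almost complex surfaces in \cite{pl2}. Sections \ref{sobolev} and \ref{operator} follow that plan. To our knowledge, the new point is Proposition \ref{key}: with the kernel $P_\ep$, the loss of positivity is bounded independently of the function and of $\ep$.

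\section{preliminaries}

\subsection{almost complex manifolds}
Throughout, $M$ is a second countable manifold of real dimension $2n$, with a $\mathcal{C}^\infty$ almost complex structure $J$ and the orientation given by $J$. The set $\Omega\subset M$ is open. We take $n=2$ only in section \ref{operator}.

For a smooth real function $u$ we have $du=\da u+\db u$, and we put
$$d^cu=\tfrac i2(\db u-\da u)=-\tfrac12\,du\circ J.$$
Since $d\da u=-d\db u$, the real form $dd^cu$ equals $i\,d\db u$. Hence
\begin{equation}\label{N}
dd^cu=\dc u+Nu,
\end{equation}
where $\dc u$ is the part of type $(1,1)$ and $Nu$ is the sum of the parts of types $(2,0)$ and $(0,2)$. For vector fields $\zeta,\eta$ of type $(1,0)$,
$$Nu(\zeta,\eta)=-i\,\db u([\zeta,\eta]).$$
Thus $Nu$ is the image of $du$ under a smooth bundle map: it contains no second derivatives of $u$.

Let $\D\subset\mathbb{C}$ be the unit disc. A map $\lambda:\D\to M$ is holomorphic if $d\lambda\circ i=J\circ d\lambda$. We write $\lambda'$ for its derivative with respect to the real part of the variable $s\in\D$. For such a map $\lambda^*d^cu=d^c(u\circ\lambda)$ and $\lambda^*Nu=0$, so
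\begin{equation}\label{laplace}
\Delta(u\circ\lambda)=2\,\dc u(\lambda',J\lambda').
\end{equation}

The existence of discs goes back to Nijenhuis and Woolf \cite{n-w}. We need the following case of \cite[Proposition 1.1]{i-r}.

\begin{prp}\label{discs}
Let $J$ be defined near $0\in\R^{2n}$. There are $r_0>0$ and holomorphic discs $\lambda_{y,X}$, for $y,X\in\R^{2n}$ with $|y|,|X|<r_0$, such that
$$\lambda_{y,X}(0)=y,\qquad\lambda_{y,X}'(0)=X,$$
and the map $(y,X)\mapsto\lambda_{y,X}\in\mathcal{C}^3(\bar\D,\R^{2n})$ is of class $\mathcal{C}^1$.
\end{prp}

We recall the standard argument. After a linear change of coordinates, $J(0)$ is the structure of $\mathbb{C}^n$. The equation for discs near $0$ then reads $\lambda_{\bar s}+Q(\lambda)\lambda_s=0$, with a smooth real matrix function $Q$ vanishing at $0$. Let $T:\mathcal{C}^{2,\alpha}(\bar\D)\to\mathcal{C}^{3,\alpha}(\bar\D)$ be the Cauchy-Green operator, a right inverse of $\da/\da\bar s$. The map $\Phi(\lambda)=\lambda+T(Q(\lambda)\lambda_s)$ has differential ${\rm id}$ at $0\in\mathcal{C}^{3,\alpha}$, so it is locally invertible. For small $a,b\in\mathbb{C}^n$ the disc $\lambda=\Phi^{-1}(a+bs)$ is holomorphic. The map $(a,b)\mapsto(\lambda(0),\lambda'(0))$ also has differential ${\rm id}$ at $0$, and inverting it gives the proposition.

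\subsection{plurisubharmonic functions}
We write $u\in\psh(\Omega)$, and call $u$ plurisubharmonic, if $u$ is upper semicontinuous and its composition with each holomorphic disc in $\Omega$ is subharmonic or identically $-\infty$. By (\ref{laplace}) and Proposition \ref{discs}, a smooth function $u$ is plurisubharmonic exactly when $\dc u\geq0$, that is, when $\dc u(X,JX)\geq0$ for all tangent vectors $X$.

In any coordinates, (\ref{laplace}) gives $\dc|x|^2(X,JX)=|X|^2+|JX|^2$ at the origin. Hence $\dc|x|^2>0$ near the origin.

\section{approximation}\label{approximation}

Fix a point of $\Omega$ and coordinates centred at it. Choose $0<r<r_0/2$ so small that the closure of $B=\{|x|<2r\}$ lies in $\Omega$ and $\dc|x|^2>0$ on $\bar B$. Put $B'=\{|x|<r\}$. Constants in this section depend only on $J$ and on these choices.

\begin{thr}\label{smoothing}
Every continuous $u\in\psh(\Omega)$ is a uniform limit on $B'$ of smooth plurisubharmonic functions.
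\end{thr}

In $\mathbb{C}^n$ one studies a convolution by means of the translations $y\mapsto y+sX$. The next lemma provides a substitute for them.

\begin{lm}\label{motion}
There are $\delta,C>0$ with the following property. For every $X\in\R^{2n}$ with $|X|=r$ there are $\mathcal{C}^1$ diffeomorphisms $F_s:B\to B$, $s\in\mathbb{C}$, $|s|<\delta$, such that $F_0={\rm id}$ and:\\
i) for $y\in B$ the map $s\mapsto F_s(y)$ is holomorphic, and for $y\in B'$ it coincides with $\lambda_{y,X}$;\\
ii) for all $x,y\in B$ and $\ep>0$ the function
$$\theta_{x,y}(s)=\log P_\ep\bigl(F_s(x)-F_s(y)\bigr)+\log\det DF_s(y)$$
is of class $\mathcal{C}^2$ and satisfies $\Delta\theta_{x,y}\geq-C$.
\end{lm}

\pf Take $\chi\in\mathcal{C}^\infty_0(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B'$. Define
$$F_s(y)=\lambda_{y,X}\bigl(\chi(y)s\bigr)\quad\mbox{for }y\in B,\qquad F_s(y)=y\quad\mbox{for }y\notin B.$$
Then $F_0={\rm id}$, $F_s={\rm id}$ off the support of $\chi$, and i) holds. By Proposition \ref{discs}, the Jacobian matrix $DF_s(y)$ is of class $\mathcal{C}^2$ in $s$, and its first and second derivatives in $s$ are bounded uniformly in $s$, $y$ and $X$.

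Since $DF_0=I$, we can choose $\delta$ so that $\|DF_s-I\|\leq\frac12$ on $\R^{2n}$ for $|s|<\delta$. Then $F_s-{\rm id}$ is a contraction, so $F_s$ is a diffeomorphism of $\R^{2n}$ with
$$|F_s(x)-F_s(y)|\geq\tfrac12|x-y|,\qquad\det DF_s\geq2^{-2n}.$$
It fixes every point outside $B$, hence maps $B$ onto $B$. The lower bound for the determinant shows that the Laplacian in $s$ of $\log\det DF_s(y)$ is uniformly bounded.

It remains to treat the first term of $\theta_{x,y}$. Put
$$g(s)=F_s(x)-F_s(y)=\int_0^1DF_s\bigl(y+t(x-y)\bigr)(x-y)\,dt.$$
Differentiating under the integral we get $|\nabla g|+|\Delta g|\leq C_1|x-y|\leq2C_1|g|$. Therefore
$$\Delta\log(\ep^2+|g|^2)\leq\frac{\Delta|g|^2}{\ep^2+|g|^2}=\frac{2|\nabla g|^2+2\langle g,\Delta g\rangle}{\ep^2+|g|^2}\leq8C_1^2+4C_1.$$
As $\log P_\ep(g)$ differs from $-(n+1)\log(\ep^2+|g|^2)$ by a constant, ii) follows. $\;\Box$

\begin{prp}\label{key}
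There is a constant $A$ with the following property. If $w\in\psh(B)$ is bounded, $\ep>0$ and
$$W(x)=\int_Be^{w(y)}P_\ep(x-y)\,dy,$$
then $\log W+A|x|^2$ is smooth and plurisubharmonic on $B'$.
\end{prp}

\pf The function $W$ is smooth and positive. Fix $x\in B'$ and $X$ with $|X|=r$, and take $F_s$ from Lemma \ref{motion}. For each $y\in B$ the function
$$\psi_y(s)=w(F_s(y))+\theta_{x,y}(s)+\tfrac C4|s|^2$$
is subharmonic, by i) and ii). Replacing the variable $y$ by $F_s(y)$ in the integral for $W(F_s(x))$ gives
$$e^{C|s|^2/4}\,W(F_s(x))=\int_Be^{\psi_y(s)}\,dy.$$
In particular $d\mu(y)=W(x)^{-1}e^{\psi_y(0)}dy$ is a probability measure on $B$. By Jensen's inequality,
$$\log W(F_s(x))-\log W(x)+\tfrac C4|s|^2\geq\int_B\bigl(\psi_y(s)-\psi_y(0)\bigr)\,d\mu(y).$$
The integrand is a bounded Borel function of $(s,y)$, subharmonic in $s$ and zero at $s=0$. By Fubini's theorem the right side has nonnegative mean on every circle $|s|=t<\delta$. The left side is a $\mathcal{C}^2$ function vanishing at $s=0$, so its Laplacian at $0$ is nonnegative. Since $F_s(x)=\lambda_{x,X}(s)$, formula (\ref{laplace}) turns this into
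$$2\,(\dc\log W)(X,JX)\geq-C\quad\mbox{at }x.$$
It suffices to choose $A$ so that $2A\,\dc|x|^2(X,JX)\geq C$ on $B'$ whenever $|X|=r$. $\;\Box$

\medskip
\noindent{\it Proof of Theorem \ref{smoothing}:} Apply Proposition \ref{key} to $w=ku$ and divide by $k$. This shows that the functions $u_{k,\ep}$ in (\ref{formula}) are smooth and plurisubharmonic on $B'$. We have $P_\ep(x)=\ep^{-2n}P_1(x/\ep)$ and $\int_{\R^{2n}}P_1=1$, so $P_\ep$ is an approximate identity. Hence, for fixed $k$ and $\ep\to0$, the integral in (\ref{formula}) tends to $e^{ku}$ uniformly on $B'$, and $u_{k,\ep}$ tends uniformly to $u+A|x|^2/k$. Choose $\ep_k$ for which the error is less than $1/k$. Then $u_{k,\ep_k}\to u$ uniformly on $B'$. $\;\Box$

\section{$W^{1,2}$ estimates}\label{sobolev}

Fix a smooth positive $(1,1)$-form $\omega$ on $M$ and put $dV=\omega^n$. For a smooth real function $h$ define $Lh$ and $|\da h|$ by
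$$Lh\,dV=\dc h\wedge\omega^{n-1},\qquad|\da h|^2dV=i\da h\wedge\db h\wedge\omega^{n-1}.$$
Then $|\da h|$ is a norm of $dh$, and $Lh\geq0$ if $h$ is plurisubharmonic. The Leibniz rule gives $L(h^2)=2hLh+2|\da h|^2$. Let $L^*$ be the formal adjoint of $L$ with respect to $dV$.

\begin{lm}\label{energy}
Let $u,v$ be smooth plurisubharmonic functions on an open set $U$, and let $0\leq\varphi\in\mathcal{C}^\infty_0(U)$. Then
$$\int\varphi\,|\da(u-v)|^2dV\leq C_\varphi\|u-v\|\,\bigl(\|u\|+\|v\|\bigr),$$
where $\|\cdot\|$ is the supremum norm on the support of $\varphi$ and $C_\varphi=\frac32\int|L^*\varphi|\,dV$.
\end{lm}

\pf Put $h=u-v$. Since $Lu,Lv\geq0$, we have $|Lh|\leq L(u+v)$. Thus
\begin{align*}
\int\varphi\,|\da h|^2dV&=\frac12\int h^2L^*\varphi\,dV-\int\varphi\,h\,Lh\,dV\\
&\leq\frac12\int h^2L^*\varphi\,dV+\|h\|\int(u+v)L^*\varphi\,dV.
\end{align*}
Both $\|h\|$ and $\|u+v\|$ are at most $\|u\|+\|v\|$, and the estimate follows. $\;\Box$

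\begin{prp}\label{convergence}
Continuous plurisubharmonic functions on $\Omega$ belong to $W^{1,2}_{loc}(\Omega)$. If a sequence of such functions converges locally uniformly, then it converges in $W^{1,2}_{loc}(\Omega)$.
\end{prp}

\pf Both claims are local, so we work on a ball $B'$ as in section \ref{approximation}. Let $u\in\psh(\Omega)$ be continuous. By Lemma \ref{energy}, the smooth approximations of $u$ from Theorem \ref{smoothing} form a Cauchy sequence in $W^{1,2}_{loc}(B')$. Hence $u$ lies in this space and is their limit in it. Passing to the limit, we see that the inequality of Lemma \ref{energy} holds for all continuous $u,v\in\psh(\Omega)$ and $0\leq\varphi\in\mathcal{C}^\infty_0(B')$. This gives the second claim. $\;\Box$

\section{Monge-Amp\`ere operator}\label{operator}

\subsection{definition}
In this section $n=2$. For real $u,v\in W^{1,2}_{loc}(\Omega)$ and $\varphi\in\mathcal{C}^\infty_0(\Omega)$ put
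\begin{equation}\label{def}
\langle\dc u\wedge\dc v,\varphi\rangle=-\int du\wedge d^cv\wedge dd^c\varphi-\int(\gamma+\varphi Nu)\wedge Nv,
\end{equation}
where $\gamma=d\varphi\wedge d^cu-du\wedge d^c\varphi$. The integrands are bilinear in $du$ and $dv$, with smooth compactly supported coefficients. So (\ref{def}) defines a current of top degree, which depends continuously on $u,v\in W^{1,2}_{loc}(\Omega)$. The notation is justified by the following lemma.

\begin{lm}\label{parts}
If $u$ and $v$ are smooth, then the right side of (\ref{def}) equals $\int\varphi\,\dc u\wedge\dc v$.
\end{lm}

\pf For $n=2$, the product of a $(1,1)$-form with a form of type $(2,0)$ or $(0,2)$ is zero. Expanding the definition of $\gamma$ gives $\gamma=i(\da u\wedge\da\varphi-\db u\wedge\db\varphi)$, which has no $(1,1)$ part. Hence, by (\ref{N}),
$$dd^cu\wedge dd^cv=\dc u\wedge\dc v+Nu\wedge Nv,\qquad\gamma\wedge dd^cv=\gamma\wedge Nv.$$
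Stokes' theorem, applied to $\varphi\,d^cu\wedge dd^cv$ and then to $du\wedge d^c\varphi\wedge d^cv$, gives
\begin{align*}
\int\varphi\,dd^cu\wedge dd^cv&=-\int d\varphi\wedge d^cu\wedge dd^cv\\
&=-\int du\wedge d^c\varphi\wedge dd^cv-\int\gamma\wedge Nv\\
&=-\int du\wedge d^cv\wedge dd^c\varphi-\int\gamma\wedge Nv.
\end{align*}
Subtract $\int\varphi\,Nu\wedge Nv$ from both sides. $\;\Box$

\medskip
Smooth functions are dense in $W^{1,2}_{loc}$, so (\ref{def}) is the only continuous extension of the pointwise product to this space. The current of \cite[Section 5.1]{pl2} is also such an extension, and therefore the two coincide.

\medskip
\noindent{\it Proof of Theorem \ref{main}:} Let $u\in\psh(\Omega)$ be continuous. By Proposition \ref{convergence} it belongs to $W^{1,2}_{loc}(\Omega)$, and we define $\ma$ by (\ref{def}) with $v=u$. Property i) is clear, and ii) is Lemma \ref{parts}.

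On a ball $B'$ take smooth plurisubharmonic functions $u_k\to u$ from Theorem \ref{smoothing}. They converge in $W^{1,2}_{loc}(B')$ by Proposition \ref{convergence}. The square of a nonnegative $(1,1)$-form is nonnegative, so for $0\leq\varphi\in\mathcal{C}^\infty_0(B')$ we obtain
$$\langle\ma,\varphi\rangle=\lim_{k\to\infty}\int\varphi\,(\dc u_k)^2\geq0.$$
By a partition of unity, $\ma$ is a positive distribution on $\Omega$. By the Riesz representation theorem it is a positive regular Borel measure.

If $u_j\to u$ locally uniformly, then Proposition \ref{convergence} and (\ref{def}) show that $(\dc u_j)^2\to\ma$ on smooth test functions. The measures are positive, so their masses are locally uniformly bounded, and the convergence extends to continuous test functions. This proves iii).

Finally, any assignment satisfying i)--iii) must equal $\lim(\dc u_k)^2$ on each ball $B'$. This proves uniqueness. $\;\Box$

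\subsection{discontinuous functions}
Proposition \ref{key} does not require continuity. As a result, the same formula also gives the following extension of Theorem \ref{main}, known from \cite{pl3} and \cite{h-l-p1}.

\begin{prp}
Locally bounded plurisubharmonic functions belong to $W^{1,2}_{loc}$. For all $u,v\in\psh\cap W^{1,2}_{loc}(\Omega)$ the current $\dc u\wedge\dc v$ is a positive measure.
\end{prp}

\pf Let $u\in\psh(\Omega)$ be bounded on $B$. Fix $k$ and let $W_\ep$ be the integral in (\ref{formula}). For $\ep\leq1$ the values of $W_\ep$ on $B'$ stay in a compact subinterval of $(0,+\infty)$, and $W_\ep\to e^{ku}$ in $L^2(B')$ as $\ep\to0$. So the functions $u_{k,\ep}$ are uniformly bounded on $B'$ and tend to $u+A|x|^2/k$ in $L^2(B')$. Lemma \ref{energy} with $v=0$ bounds them in $W^{1,2}_{loc}(B')$. Hence $u\in W^{1,2}_{loc}(B')$, which proves the first claim.

Now take $\eta\in\mathcal{C}^\infty_0(B')$ equal to $1$ near a given compact set $K$. The convolution $(\eta e^{ku})*P_\ep$ tends to $\eta e^{ku}$ in $W^{1,2}$. The rest of $W_\ep$ is $O(\ep^2)$ on $K$, together with its gradient. Therefore $W_\ep\to e^{ku}$, and then $u_{k,\ep}\to u+A|x|^2/k$, in $W^{1,2}_{loc}(B')$. Letting $k\to\infty$, we find that $u$ is a limit in $W^{1,2}_{loc}(B')$ of smooth plurisubharmonic functions. The same holds for every $u\in\psh\cap W^{1,2}_{loc}(\Omega)$, because the functions $\max\{u,-j\}$ are bounded on $B$ and tend to $u$ in $W^{1,2}_{loc}$.

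The product of two nonnegative $(1,1)$-forms is nonnegative, so the second claim follows from Lemma \ref{parts} and the continuity of (\ref{def}). $\;\Box$

\end{document}
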